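\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\stx}{\mathfrak{X}}
\newcommand{\stm}{\mathfrak{M}}
\newcommand{\Mod}{\mathfrak{Mod}}
\newcommand{\sha}{\mathcal{A}}
\newcommand{\shg}{\mathcal{G}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shr}{\mathcal{R}}
\newcommand{\shs}{\mathcal{S}}
\newcommand{\shw}{\mathcal{W}}
\newcommand{\shdw}{\mathcal{W}^{\sqrt{v}}}
\newcommand{\Arr}{\mathcal{H}om}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Oh}{\sho[\![\hbar]\!]}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
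\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct construction of the stack of WKB-modules\\
on a complex symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Polesello and Schapira
that a complex symplectic manifold carries a canonical stack of modules
over WKB-differential operators, growth conditions included. The local
existence and the uniqueness of quantized symplectic transformations
both follow from one linear recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

Pietro Polesello and Pierre Schapira \cite{PS} attached a canonical
stack of quantization-deformation modules to every complex symplectic
manifold $\stx$. Locally $\stx$ is an open subset of a cotangent bundle
$T^*X$, which carries the sheaf $\shdw_X$ of WKB-differential operators
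on half-forms. The symbols of these operators are Laurent series in a
central parameter $\hbar=\tau^{-1}$ whose coefficients grow at most
factorially. The algebras coming from different charts are locally
isomorphic, but not canonically. The theorem says that their categories
of modules glue all the same.

The proof in \cite{PS} follows Kashiwara's quantization of contact
manifolds \cite{K}. A change of charts is lifted to a contact
transformation, which is quantized by the theory of
Sato-Kawai-Kashiwara \cite{SKK}. The result is made compatible with an
anti-involution by means of the structure theorem for automorphisms of
the microdifferential ring and of square roots, which come from the
Weierstrass preparation theorem for that ring. Behind these results lie
the estimates of Boutet de Monvel and Kr\'ee \cite{BK}. One then
verifies a cocycle identity and proves independence of the choices.

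In this paper we prove the same theorem without any of these tools. We
use Darboux's theorem, the Poincar\'e lemma, Cauchy's inequalities and
the Moyal product. The proof rests on two observations.

The first is that the factorial growth condition says exactly that a
germ of symbol is a \emph{convergent power series in the non-commuting
coordinates}. Products, inverses and substitutions are then estimated
as for ordinary power series.

The second is that quantum coordinates are \emph{eigenvectors}. The
Euler vector fields of two Darboux charts centred at the same point
differ by the Hamiltonian field of a function $h$. Let $N$ be the Euler
derivation of the first chart, with $\hbar$ of weight $2$. The quantum
coordinates of the second chart are solutions of
\[
 NZ+\hbar^{-1}[h,Z]=Z .
\]
Their commutation relations hold automatically, because a commutator of
two solutions is an eigenvector with eigenvalue $2$. Likewise, the
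operator $P$ which makes an automorphism inner is the solution of an
equation $NP=sP$. One recursion solves both equations, and a geometric
series proves that it converges.

Several ingredients come from earlier work. The closest is that of
D'Agnolo and Kashiwara \cite{DK}. In an appendix, and with
microdifferential theory at hand, they replace the contact lift by an
anti-involution together with a $\C$-linear derivation. We keep the
derivation, and a congruence modulo $\hbar^2$ takes the place of the
anti-involution. Our Section~\ref{sec:stacks} is a version for modules
of their ``algebroid data''. Rigidifying a quantization by a derivation
goes back to De~Wilde-Lecomte \cite{DL} and Deligne \cite{De}. Bressler
and Rojas \cite{BR} combine this with self-duality structures and
$2$-gerbes to construct the canonical algebroid for formal series.
Kontsevich's construction \cite{Ko}, which covers Poisson manifolds, is
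also formal. The weights we use are Fedosov's \cite{Fe}. Our recursion
is a quantum form of the linearization of Euler-like vector fields; see
\cite{Me} for the resulting proof of the classical Darboux theorem. The
first observation is in the spirit of the completions of nilpotent
enveloping algebras studied by Goodman \cite{Go}, and a treatment of
germs of WKB-operators by majorants, starting from \cite{BK}, is in
\cite{Ga}. What we add is the reduction of the whole local theory, with
its estimates, to the three short lemmas of Section~\ref{sec:symbols}.

The plan is the following.

Section~\ref{sec:notations} describes the local model, and
Section~\ref{sec:stacks} the gluing procedure.

Section~\ref{sec:symbols} treats symbols as non-commutative power
series.

Section~\ref{sec:qst} deduces the existence and uniqueness of quantized
symplectic transformations.

Section~\ref{sec:main} states and proves the theorem. There we also
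obtain its formal version and check that our stack is the one of
\cite{PS}.

\section{Notations}\label{sec:notations}

Manifolds are complex analytic. For a sheaf of rings $\shr$ we write
$\Mod(\shr)$ for the stack of left $\shr$-modules, and we set
$\Ad(P)f=PfP^{-1}$ and $\ad(s)f=[s,f]$.

On any manifold, let $\shs\subset\Oh$ be the sheaf of series
$f=\sum_{j\geq0}f_j\hbar^j$ which locally satisfy, for some $C>0$,
\begin{equation}\label{eq:growth}
 \sup|f_j|\leq C^{j+1}j!\qquad\text{for all }j .
\end{equation}
It is stable under $\hbar\partial_\hbar$ and under holomorphic vector
fields. Moreover $\shs\cap\hbar^k\Oh=\hbar^k\shs$, so congruences modulo
$\hbar^k$ are unambiguous. When the manifold is a point,
$\shs[\hbar^{-1}]$ is the field $\cor$ of \cite{PS}.

Let $X$ be a manifold. The $\cor$-algebra $\shdw_X$ on $T^*X$ consists
of the microdifferential operators on $X\times\C$, twisted by half-forms,
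which commute with $\partial_t=\hbar^{-1}$. We need only the following
description, which is part of its definition \cite[\S8]{PS}.

\begin{itemize}
\item[(W1)] Let $x$ be local coordinates on $X$ and $(x,u)$ the
associated coordinates on $T^*X$. Trivialize half-forms by $(dx)^{1/2}$.
The total symbol identifies $\shdw_X$ with $\shs[\hbar^{-1}]$, endowed
with the Leibniz product
$\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}
\partial_u^\alpha f\,\partial_x^\alpha g$.
The operators of order $\leq0$ correspond to $\shs$.
\item[(W2)] Differential operators on half-forms belong to $\shdw_X$,
with their usual symbols. Thus a function $a(x)$ has symbol $a$. If
$L_\theta$ is the Lie derivative along $\theta=\sum a_l\partial_{x_l}$,
then $\hbar L_\theta$ has symbol
$\sum_l(a_lu_l+\frac\hbar2\partial_{x_l}a_l)$.
\end{itemize}

Throughout, $(\stx,\omega)$ is a symplectic manifold of dimension $2n$.
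We assume $n\geq1$, since for $n=0$ the required stack is
$\Mod(\cor_\stx)$. A \emph{chart} is a system
$z=(z_1,\dots,z_{2n})=(x,u)$ of holomorphic functions on an open subset
of $\stx$ such that $\omega=\sum du_i\wedge dx_i$. It is \emph{centred}
at $p$ if $z(p)=0$. The Poisson bracket
$\{f,g\}=\sum_i(\partial_{u_i}f\,\partial_{x_i}g-
\partial_{x_i}f\,\partial_{u_i}g)$ is the same in all charts.

\section{Construction of stacks}\label{sec:stacks}

Suppose given a set of \emph{frames} $\fa,\fb,\dots$ and the following
data:
\begin{itemize}
\item open sets $U_\fa$ covering $\stx$, sheaves of $\cor$-algebras
$\shr_\fa$ on $U_\fa$, and subsheaves of groups
$\shg_\fa\subset\shr_\fa^\times$;
\item sheaves of \emph{arrows} $\Arr(\fb,\fa)$ on $U_\fa\cap U_\fb$, with
an associative composition and identities;
\item a functorial action of the arrows $\gamma\colon\fb\to\fa$ by
$\cor$-algebra morphisms $\shr_\fb\to\shr_\fa$ sending $\shg_\fb$ into
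$\shg_\fa$;
\item morphisms of sheaves of monoids
$\iota\colon\shg_\fa\to\Arr(\fa,\fa)$.
\end{itemize}
Assume that
\begin{itemize}
\item[(G1)] $\iota(P)$ acts as $\Ad(P)$, and
$\gamma\,\iota(P)=\iota(\gamma(P))\,\gamma$;
\item[(G2)] all stalks of $\Arr(\fb,\fa)$ are non-empty;
\item[(G3)] $\iota$ is an isomorphism.
\end{itemize}
By (G2) an arrow can locally be composed, on either side, to an
endomorphism, and this is invertible by (G3). So all arrows are
invertible, and $\Arr(\fb,\fa)$ is a torsor under $\shg_\fa$.

\begin{definition}\label{def:stack}
Let $U\subset\stx$ be open. An object of $\stm(U)$ is a family of
$\shr_\fa$-modules $M_\fa$ on $U\cap U_\fa$, one for each frame, with a
functorial action $\Arr(\fb,\fa)\times M_\fb\to M_\fa$ by additive maps
such that
\[
 \gamma(fm)=\gamma(f)\,\gamma(m),\qquad \iota(P)(m)=Pm .
\]
A morphism is a family of module morphisms commuting with the arrows.
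\end{definition}

\begin{proposition}\label{pr:stack}
$\stm$ is a $\cor$-abelian stack. For each frame $\fa$, the functor
$M\mapsto M_\fa$ is an equivalence $\stm|_{U_\fa}\to\Mod(\shr_\fa)$.
\end{proposition}

\begin{proof}
Kernels, cokernels and gluing are computed on each sheaf $M_\fa$
separately. This gives the first assertion.

Let $F$ be an $\shr_\fa$-module on $U\subset U_\fa$. Let
$\widetilde F_\fb$ be the sheaf of maps $m\colon\Arr(\fb,\fa)\to F$ such
that $m(\iota(P)\gamma)=P\,m(\gamma)$. For $f\in\shr_\fb$ and
$\beta\colon\fb\to\fc$, put
\[
 (fm)(\gamma)=\gamma(f)\,m(\gamma),\qquad
 (\beta m)(\gamma')=m(\gamma'\beta).
\]
By (G1) this defines an object $\widetilde F$ of $\stm(U)$. Since
$\Arr(\fb,\fa)$ is a torsor, evaluation at any local arrow identifies
$\widetilde F_\fb$ with $F$. In particular $\widetilde F_\fa\simeq F$ as
modules, by evaluation at the identity. For the same reason, if
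$M\in\stm(U)$ and $F=M_\fa$, the morphism $M\to\widetilde F$ given by
$m\mapsto(\gamma\mapsto\gamma(m))$ is an isomorphism. So
$F\mapsto\widetilde F$ is a quasi-inverse.
\end{proof}

\section{Weyl symbols}\label{sec:symbols}

A chart $z=(x,u)$ defines on $\Oh$ the associative Moyal product
\[
 f\star g=\mu\circ\exp\Bigl(\frac\hbar2\sum_i
 (\partial_{u_i}\otimes\partial_{x_i}-\partial_{x_i}\otimes\partial_{u_i})
 \Bigr)(f\otimes g),
\]
where $\mu$ is the ordinary multiplication. Translating $z$ does not
change it. Commutators and inverses will refer to $\star$. The formula
shows that
\begin{equation}\label{eq:moyal}
 f\star g\equiv fg+\tfrac\hbar2\{f,g\}\pmod{\hbar^2},\qquad
 \hbar^{-1}[f,g]\equiv\{f,g\}\pmod{\hbar^2}.
\end{equation}
The first congruence is an equality if $f$ or $g$ is a polynomial of
degree $\leq1$ in $z$, and the second if $f$ or $g$ has degree $\leq2$.
The formula also shows that
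\[
 N_z=2\hbar\partial_\hbar+E_z,\qquad\text{where }
 E_z=\sum_i z_i\partial_{z_i},
\]
is a derivation of $\star$.

A \emph{word} of length $m$ is a product
$z_I=z_{i_1}\star\dots\star z_{i_m}$. For a linear form $\ell$ one has
$\ell^{\star m}=\ell^m$. By polarization, a monomial $z^\alpha$ is
therefore an average of words of length $|\alpha|$. The polynomials in
$(z,\hbar)$ form the Weyl algebra, generated over $\C[\hbar]$ by the
$z_i$ with the relations $[z_i,z_j]=\hbar\{z_i,z_j\}$.

Let $z$ be centred at $p$. Give $z_i$ weight $1$ and $\hbar$ weight $2$,
and let $H_m$ be the space of homogeneous polynomials of weight $m$. On
it $N_z$ acts by $m$. We identify a germ $f\in\Oh_p$ with its Taylor
series $\sum_m f_{(m)}$, where $f_{(m)}\in H_m$, and say that $f$ has
\emph{weight} $\geq m$ if $f_{(l)}=0$ for $l<m$. This filtration does not
depend on the chart and is multiplicative for $\star$. It defines a
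Hausdorff topology on $\Oh_p$ in which polynomials are dense. An operator
is called \emph{continuous} if it is continuous for this topology at
every point. Examples are $\hbar\partial_\hbar$ and all series
$\sum_{j\geq0}\hbar^jL_j$ of differential operators $L_j$.

Since $\hbar=[u_1,x_1]$, the words of length $m$ span $H_m$. For
$a\in H_m$, for a formal series $f$ and for $\varepsilon>0$, set
\[
 \norm a=\min\Bigl\{\sum|c_I|\ ;\ a=\sum_{|I|=m}c_Iz_I\Bigr\},\qquad
 \norm f_\varepsilon=\sum_m\norm{f_{(m)}}\,\varepsilon^m .
\]

\begin{lemma}\label{le:norm}
{\rm(i)} For $a\in H_k$ and $b\in H_l$ one has
\[
 \norm{a\star b}\leq\norm a\,\norm b,\qquad
 \norm{\hbar^{-1}[a,b]}\leq kl\,\norm a\,\norm b .
\]
{\rm(ii)} A formal series $f$ belongs to $\shs_p$ if and only if
$\norm f_\varepsilon<\infty$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
(i) We may assume that $a$ and $b$ are words. Then $a\star b$ is a word.
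By the Leibniz rule, $\hbar^{-1}[a,b]$ is a sum of at most $kl$ words
with coefficients $\pm1$.

(ii) For $a=\sum a_{j\alpha}\hbar^jz^\alpha\in H_m$ put
$|a|=\sum|a_{j\alpha}|/j!$. By Cauchy's inequalities, \eqref{eq:growth}
near $p$ amounts to a bound $C^{1+2j+|\alpha|}j!$ on the coefficient of
$\hbar^jz^\alpha$. As $\dim H_m$ grows polynomially, this means that
$|f_{(m)}|$ grows at most geometrically. So it suffices to prove
\[
 2^{-m}|a|\leq\norm a\leq2^m|a|\qquad(a\in H_m).
\]
We have $\norm{z^\alpha}\leq1$. The identity
$j!\,\hbar^j=\ad(u_1)^j(x_1^j)$ gives $\norm{\hbar^j}\leq2^j/j!$. This
proves the second inequality.

For the first, expand a word of length $m$ by the rule
$z_i\star g=z_ig+\frac\hbar2\{z_i,g\}$. Each choice of $j$ disjoint pairs
among its $m$ letters contributes either $0$ or a term
$\pm(\hbar/2)^jz^\alpha$. The number of such choices is
$\binom m{2j}\cdot1\cdot3\cdots(2j-1)\leq\binom m{2j}2^jj!$. Hence
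$|z_I|\leq\sum_j\binom m{2j}\leq2^m$.
\end{proof}

Thus $\norm\cdot_\varepsilon$ is submultiplicative and $\shs$ is stable
under $\star$. We set
\[
 \sha_z=(\shs,\star),\qquad \shw_z=\sha_z[\hbar^{-1}],\qquad
 \shg_z=1+\hbar\sha_z .
\]
If $f\in\shs_p$ has weight $\geq1$, then $\norm f_\varepsilon\to0$ as
$\varepsilon\to0$. So the geometric series shows that $\shg_z$ is a sheaf
of groups.

\begin{lemma}\label{le:subst}
Let $z$ and $w$ be charts on $U$. Let $Z_1,\dots,Z_{2n}\in\sha_z(U)$
satisfy
\[
 Z_i\equiv w_i\pmod{\hbar^2},\qquad [Z_i,Z_j]=\hbar\{w_i,w_j\}.
\]
There is a unique morphism of sheaves of $\C[\hbar]$-algebras
$\Phi\colon\sha_w\to\sha_z$ with $\Phi(w_i)=Z_i$. It is a series
$\sum\hbar^jL_j$ of differential operators, and
$\Phi(f)\equiv f\pmod{\hbar^2}$ for all $f$.
\end{lemma}

\begin{proof}
The relations define $\Phi$ on polynomials in $(w,\hbar)$. For $p\in U$,
let $c_\alpha(p)\in\C[\![\hbar]\!]$ be the value at $p$ of
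$\Phi((w-w(p))^\alpha)$. The binomial formula shows that $c_\alpha$ is a
section of $\Oh$. Now $\Phi((w-w(p))^\alpha)$ is an average of products of
$|\alpha|$ factors $Z_i-w_i(p)$, so it has weight $\geq|\alpha|$ at $p$.
Hence $\hbar^{\lceil|\alpha|/2\rceil}$ divides $c_\alpha$. For a
polynomial $f$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
 \Phi(f)=\sum_\alpha\frac{c_\alpha}{\alpha!}\,\partial_w^\alpha f
 \qquad\text{(ordinary products).}
\end{equation}
The right-hand side is a series in $\hbar$ of differential operators, and
we use it to define $\Phi$ on $\Oh$. On polynomials $\Phi$ is
multiplicative. It is also the identity modulo $\hbar^2$ there, since the
two products agree modulo $\hbar^2$ by \eqref{eq:moyal}. Both properties
extend to $\Oh$ by continuity.

Fix $p$, and translate $z$, $w$ and $Z$ so that both charts are centred
at $p$. By Lemma~\ref{le:norm}, any $f\in\shs_p$ is a series of words
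$\sum_Ic_Iw_I$ with $\sum|c_I|\varepsilon^{|I|}<\infty$ for some
$\varepsilon$. Choose $\eta>0$ with $\norm{Z_i}_\eta\leq\varepsilon$ for
all $i$, in the chart $z$. Then
$\norm{\Phi(f)}_\eta\leq\sum|c_I|\varepsilon^{|I|}$, so $\Phi$ preserves
$\shs$.

If $f$ has weight $\geq m$, we may take all these words of length
$\geq m$. Grouping them by their first $m$ letters gives a finite sum
$f=\sum_{|I|=m}w_I\star g_I$ with $g_I\in\shs_p$. Any morphism with
$w_i\mapsto Z_i$ therefore sends $f$ to a germ of weight $\geq m$. So it
is continuous, and equal to $\Phi$.
\end{proof}

\subsection*{The Euler equation}

\begin{lemma}\label{le:euler}
Let $z$ be centred at $p$. Let $h,r\in\shs_p$ have weights $\geq3$ and
$\geq1$ respectively, let $d\geq0$ be an integer, and put
\[
 Df=N_zf+\hbar^{-1}[h,f]-r\star f .
\]
{\rm(i)} For each $a\in H_d$ there is $f\in\shs_p$ such that $Df=d\cdot f$
and $f-a$ has weight $>d$.

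\noindent
{\rm(ii)} If $f\in\shs_p$ has weight $>d$ and $\hbar^k$ divides $(D-d)f$,
then $\hbar^k$ divides $f$. In particular, $(D-d)f=0$ implies $f=0$.
\end{lemma}

\begin{proof}
For $f$ of weight $\geq d$, the component of weight $m$ of $(D-d)f$ is
\begin{equation}\label{eq:rec}
 (m-d)f_{(m)}+\sum_{d\leq l<m}
 \bigl(\hbar^{-1}[h_{(m-l+2)},f_{(l)}]-r_{(m-l)}\star f_{(l)}\bigr).
\end{equation}
Assertion (ii) follows by induction on $m$.

For (i), put $f_{(d)}=a$ and define $f_{(m)}$ for $m>d$ by equating
\eqref{eq:rec} to zero. Since $l/(m-d)\leq d+1$, Lemma~\ref{le:norm}
gives
\begin{align*}
 \norm{f_{(m)}}&\leq\sum_{d\leq l<m}
 \bigl((d+1)(m-l+2)\norm{h_{(m-l+2)}}+\norm{r_{(m-l)}}\bigr)\norm{f_{(l)}}\\
 &\leq\sum_{d\leq l<m}C^{m-l}\norm{f_{(l)}},
\end{align*}
with $C$ independent of $m$. By induction
$\norm{f_{(m)}}\leq(2C)^{m-d}\norm a$. Hence $f\in\shs_p$.
\end{proof}

\section{Quantized symplectic transformations}\label{sec:qst}

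We now define the data required in Section~\ref{sec:stacks}. From here
on we omit the sign $\star$ in products of sections of $\shw_z$.

\begin{definition}\label{def:frame}
(i) A \emph{frame} $\fa=(z,\delta)$ consists of a chart $z$ on an open set
$U_\fa$ and a derivation of $\sha_z$ of the form $\delta=N_z+\ad(s)$, for
some $s\in\hbar^{-1}\sha_z(U_\fa)$. We put $\shr_\fa=\shw_z$ and
$\shg_\fa=\shg_z$.

\noindent
(ii) An \emph{arrow} $(w,\delta')\to(z,\delta)$ over an open set is a pair
$(\Phi,s)$. Here $\Phi\colon\sha_w\to\sha_z$ is a morphism of sheaves of
$\C[\hbar]$-algebras congruent to the identity modulo $\hbar^2$, and $s$
is a section of $\hbar^{-1}\sha_z/(\C\hbar^{-1}\oplus\C)$, such that
\begin{equation}\label{eq:arrow}
 \delta\circ\Phi-\Phi\circ\delta'=\ad(s)\circ\Phi .
\end{equation}
Arrows are composed by $(\Phi,s)(\Psi,s')=(\Phi\Psi,\,s+\Phi(s'))$, and
$(\Phi,s)$ acts on $\shw_w$ through $\Phi$.

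\noindent
(iii) For $P\in\shg_z$ we put $\iota(P)=(\Ad(P),\,\delta(P)P^{-1})$.
\end{definition}

The role of $s$ is to detect the centre. For instance $P=1+\hbar$ has
$\Ad(P)=\id$, but $\delta(P)P^{-1}=2\hbar/(1+\hbar)$ is not zero.

The frames cover $\stx$ by Darboux's theorem. By Lemma~\ref{le:subst},
applied to $Z_i=\Phi(w_i)$, every such $\Phi$ is continuous and acts
$\cor$-linearly. Consequently \emph{it suffices to check \eqref{eq:arrow}
on the $w_i$}. Indeed, both sides are continuous derivations along $\Phi$
which kill $\hbar$, and polynomials are dense.

Let us check (G1). We have $\Ad(P)f-f=[P,f]P^{-1}\in\hbar^2\sha_z$ for
$f\in\sha_z$. The Leibniz rule then shows that $\iota(P)$ is an arrow and
that $\iota(PP')=\iota(P)\iota(P')$. Let $(\Phi,s)$ be an arrow, let
$P\in\shg_w$ and put $Q=\Phi(P)$. Applying \eqref{eq:arrow} to $P$ and
multiplying on the right by $Q^{-1}$, we get
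\[
 s+\Phi\bigl(\delta'(P)P^{-1}\bigr)=\delta(Q)Q^{-1}+QsQ^{-1}.
\]
This says that $(\Phi,s)\,\iota(P)=\iota(Q)\,(\Phi,s)$.

For a constant vector $c$, the difference $N_{z+c}-N_z$ is a constant
vector field, hence is $\hbar^{-1}\ad(\ell)$ for a linear form $\ell$. So,
given $p\in U_\fa$, the frame $\fa$ is isomorphic, by an arrow of the form
$(\id,s)$, to a frame $(z,N_z)$ with $z$ centred at $p$. In view of (G1),
it is enough to prove (G2) and (G3) at $p$ for such frames.

\begin{proposition}\label{pr:exist}
Condition {\rm(G2)} holds: near any point of $U_\fa\cap U_\fb$ there is an
arrow $\fb\to\fa$.
\end{proposition}

\begin{proof}
Let $\fa=(z,N_z)$ and $\fb=(w,N_w)$, with $z$ and $w$ centred at $p$. The
Lie derivatives of $\omega$ along $E_z$ and $E_w$ both equal $2\omega$. So
near $p$ we have $E_w-E_z=\{h,\cdot\}$ for a holomorphic function $h$ with
$h(p)=0$. Both fields vanish at $p$ and have the identity as linear part.
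Hence $h$ has weight $\geq3$. The derivation $D=N_z+\hbar^{-1}\ad(h)$ of
$\sha_z$ satisfies, by \eqref{eq:moyal},
\[
 Dw_i\equiv E_ww_i=w_i\pmod{\hbar^2}.
\]

By Lemma~\ref{le:euler}\,(i) with $r=0$ and $d=1$, there are germs
$Z_i\in\shs_p$ such that $DZ_i=Z_i$ and $Z_i-w_i$ has weight $>1$. Since
$\hbar^2$ divides $(D-1)(Z_i-w_i)$, part (ii) gives
$Z_i\equiv w_i\pmod{\hbar^2}$.

The germ $[Z_i,Z_j]-\hbar\{w_i,w_j\}$ is killed by $D-2$, because $D$ is a
derivation and $\{w_i,w_j\}$ is constant. By \eqref{eq:moyal} it is
divisible by $\hbar^2$, so it has weight $>2$. By part (ii) it is zero.

These identities hold on a neighbourhood of $p$. There
Lemma~\ref{le:subst} gives $\Phi$ with $\Phi(w_i)=Z_i$. We have
$D\Phi(w_i)=Z_i=\Phi(N_ww_i)$, so $(\Phi,-\hbar^{-1}h)$ is an arrow
$\fb\to\fa$.
\end{proof}

\begin{proposition}\label{pr:unique}
Condition {\rm(G3)} holds: every germ of arrow $\fa\to\fa$ is $\iota(P)$
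for a unique germ $P$ of $\shg_\fa$.
\end{proposition}

\begin{proof}
Let $\fa=(z,N_z)$ with $z$ centred at $p$, and let $(\Phi,s)$ be an arrow
$\fa\to\fa$ near $p$. Apply \eqref{eq:arrow} to $z_i$ and use
$\Phi(z_i)\equiv z_i\pmod{\hbar^2}$. We find
$\hbar\{s,z_i\}=[s,z_i]\equiv0\pmod{\hbar^2}$. So the coefficients of
$\hbar^{-1}$ and $\hbar^0$ in $s$ are constant, and $s$ has a unique
representative in $\hbar\shs_p$, which we still call $s$.

For $P\in1+\hbar\shs_p$ one has $N_z(P)P^{-1}\in\hbar\shs_p$. Thus the
second component of $\iota(P)$ is $s$ if and only if
\begin{equation}\label{eq:P}
 N_zP=sP .
\end{equation}
By Lemma~\ref{le:euler} with $h=0$, $r=s$ and $d=0$, this equation has
exactly one solution such that $P-1$ has weight $>0$. Since
$(N_z-s)(P-1)=s$ is divisible by $\hbar$, so is $P-1$.

It remains to see that $\Phi=\Ad(P)$. By \eqref{eq:P} we have
$\iota(P)^{-1}(\Phi,s)=(\Psi,0)$, where $\Psi=\Ad(P)^{-1}\Phi$. So $\Psi$
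commutes with $N_z$, and $\Psi(z_i)\in H_1$. As $\Psi(z_i)\equiv z_i$
modulo $\hbar$, this forces $\Psi(z_i)=z_i$. By Lemma~\ref{le:subst},
$\Psi=\id$ near $p$.
\end{proof}

\section{Quantization of complex symplectic manifolds}\label{sec:main}

\begin{theorem}[Polesello-Schapira {\cite[Theorem 9.1]{PS}}]\label{th:main}
Every complex symplectic manifold $\stx$ carries a canonical
$\cor$-abelian stack $\Mod(\shdw,\stx)$ with the following property. Any
symplectic isomorphism $\varphi$ from an open set $U\subset\stx$ onto an
open subset $U_X$ of a cotangent bundle $T^*X$ induces an equivalence of
$\cor$-stacks
\[
 \Mod(\shdw,\stx)|_U\simeq\varphi^{-1}\Mod(\shdw_X|_{U_X}).
\]
\end{theorem}

\begin{proof}
The data of Definition~\ref{def:frame} satisfy (G1)--(G3). Let
$\Mod(\shdw,\stx)$ be the stack $\stm$ of Proposition~\ref{pr:stack}. It
is defined using all frames and all arrows, so no choice is involved. A
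symplectic isomorphism transports frames and arrows, and thus induces an
isomorphism of these stacks, compatibly with composition.

Identify $U$ with $U_X$. Local coordinates $x$ on $X$ give a chart
$z=(x,u)$. Put $\Delta=\sum\partial_{x_i}\partial_{u_i}$ and
$J=\exp(-\frac\hbar2\Delta)$. The Leibniz rule gives
\[
 J\circ\mu=\mu\circ\exp\Bigl(-\frac\hbar2\sum_i
 (\partial_{u_i}\otimes\partial_{x_i}+\partial_{x_i}\otimes\partial_{u_i})
 \Bigr)\circ(J\otimes J),
\]
so $J$ transforms the product in (W1) into $\star$. If \eqref{eq:growth}
holds on a polydisc, then after decreasing the radii by $\varepsilon$
Cauchy's inequalities give
\[
 |\Delta^kf_j|/k!\leq(n/\varepsilon^2)^kC^{j+1}j!\,k!
 \leq(n/\varepsilon^2)^kC^{j+1}(j+k)! .
\]
Hence $J$ and $J^{-1}$ preserve $\shs$. The total symbol followed by $J$ is
therefore an isomorphism of $\cor$-algebras
$\sigma_x\colon\shdw_X\to\shw_z$, which maps the operators of order
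$\leq0$ onto $\sha_z$. By (W2),
\[
 \sigma_x(a)=a,\qquad \sigma_x(\hbar L_\theta)=\sum_l a_lu_l .
\]
These two functions on $T^*X$ do not depend on the coordinates $x$.

Let $y$ be other coordinates on $X$, with chart $w=(y,v)$. Taking $a=y_i$
and $\theta=\partial_{y_i}$, we see that
$\Phi_{xy}=\sigma_x\sigma_y^{-1}\colon\sha_w\to\sha_z$ fixes the functions
$y_i$ and $v_i$. By Lemma~\ref{le:subst} it is the identity modulo
$\hbar^2$. The operator
\[
 \delta=2\hbar\partial_\hbar+2\sum_iu_i\partial_{u_i}
 =N_z-\hbar^{-1}\ad\Bigl(\sum_ix_iu_i\Bigr)
\]
does not depend on $x$ either, and $\delta y_i=0$, $\delta v_i=2v_i$. So
$\gamma_{xy}=(\Phi_{xy},0)$ is an arrow $(w,\delta)\to(z,\delta)$. Clearly
$\gamma_{xy}\gamma_{yy'}=\gamma_{xy'}$.

Now let $M$ be an object of $\stm$ over an open subset of $U$. Regard
$M_{(z,\delta)}$ as a $\shdw_X$-module through $\sigma_x$. The
$\gamma_{xy}$ are $\shdw_X$-linear isomorphisms satisfying the cocycle
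condition, so they glue these modules together. This defines a
$\cor$-linear functor of stacks $\stm|_U\to\Mod(\shdw_X|_{U_X})$. It is
locally an equivalence by Proposition~\ref{pr:stack}, hence an
equivalence.
\end{proof}

\begin{remark}
The theorem also holds for the formal algebra $\widehat\shw^{\sqrt v}$,
obtained by dropping \eqref{eq:growth}, over the field $\C(\!(\hbar)\!)$.
Keep the same frames, arrows and groups, and take
$\shr_\fa=(\Oh[\hbar^{-1}],\star)$. The arrows act on it by
\eqref{eq:taylor}. By continuity this action is functorial and $\iota(P)$
acts as $\Ad(P)$. Changes of coordinates act on formal and on convergent
symbols by the same series of differential operators, so the proof above
applies unchanged.
\end{remark}

\begin{remark}
Our stack is equivalent to the one constructed in \cite[\S9]{PS}. This
comparison is the only place where we use results of that paper. There one
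chooses an atlas of $\stx$, which after refinement gives frames $\fa_i$ of
the form $(z,\delta)$ used in the proof above, with
$\delta=2\ad(t\partial_t)$. One also chooses quantized contact
transformations $\Phi_{ij}$ which commute with the anti-involution, fix
$\partial_t$, and send $t$ to $t+S_{ij}$, where $S_{ij}$ is a WKB-operator
of order $\leq0$.

On Weyl symbols the anti-involution is $\hbar\mapsto-\hbar$. So
$\Phi_{ij}$ sends the coordinates to even series in $\hbar$, and it is the
identity modulo $\hbar^2$ by Lemma~\ref{le:subst}. Thus
$\gamma_{ij}=(\Phi_{ij},-2\hbar^{-1}S_{ij})$ is an arrow $\fa_j\to\fa_i$.
This assignment respects composition. It sends a translation
$t\mapsto t+c$ to the identity and $\Ad(P)$ to $\iota(P)$. Hence
$\gamma_{ij}\gamma_{jk}=\iota(P_{ijk})\gamma_{ik}$, where $P_{ijk}$ are the
operators used for the gluing in \cite{PS}. Therefore
$M\mapsto(M_{\fa_i},\gamma_{ij})$ is a functor to the stack of \cite{PS},
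and it is an equivalence by Proposition~\ref{pr:stack}.
\end{remark}

\end{document}
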